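\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lclaim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}

\subjclass[2020]{05C63, 05C70, 03E02, 03E35}
\keywords{graph partition, monochromatic path, edge colouring, singular cardinal}
\title[Path decompositions with countably many colours]
{Decompositions of countably edge-coloured complete graphs into monochromatic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

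\begin{document}

\begin{abstract}
We prove in ZFC that if the edges of the complete graph on $\aleph_{\omega_2}$ are coloured with countably many colours, then its vertex set splits into countably many monochromatic paths. The least $\kappa$ such that every countable colouring of $K_\kappa$ has a monochromatic path of size $\kappa$ lies between $\aleph_{\omega_1+1}$ and $\aleph_{\omega_2}$. Both values are consistent, the first relative to large cardinals. This solves a problem of D. T. Soukup.
\end{abstract}
\maketitle

\section{Introduction}

Following R. Rado \cite{R}, a \emph{path} in a graph is a well ordered sequence of distinct vertices in which the earlier neighbours of each vertex are cofinal among its predecessors. Finite paths and rays are the simplest examples. Extending a result of P. Erd\H os, Rado showed that a finitely edge-coloured $K_\omega$ splits into monochromatic paths of different colours, and he asked about uncountable complete graphs. The case of $K_{\omega_1}$ with two colours was settled in \cite{ESSS}, and the general case by D. T. Soukup:

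\begin{theorem}[{\cite[Theorem 7.1]{S}}]\label{soukup}
Every finitely edge-coloured infinite complete graph has a vertex partition into monochromatic paths of different colours.
\end{theorem}

C. B\"urger and M. Pitz \cite{BP} later solved the corresponding problem for balanced complete bipartite graphs. For finite complete graphs, H. Li and L. Wang \cite{LW} recently showed that the number of paths needed is superlinear in the number of colours.

Soukup ends \cite{S} by asking what remains of Theorem \ref{soukup} for infinitely many colours. As a first step, he considers the class $\PP$ of infinite cardinals $\kappa$ such that every $c:[\kappa]^2\to\omega$ has a monochromatic path of size $\kappa$. He asks whether ZFC proves $\PP\neq\emptyset$ and what $\min\PP$ is, suggesting $\omega_2$ and $\mathfrak c^+$ as candidates \cite[Problem 8.2]{S}.

We answer these questions, and in each case where we find a long path we obtain a decomposition as well.

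\begin{theorem}\label{A}
Every edge colouring of $K_{\aleph_{\omega_2}}$ with countably many colours admits a vertex partition into countably many monochromatic paths. Moreover,
$$\aleph_{\omega_1+1}\leq\min\PP\leq\aleph_{\omega_2}.$$
\end{theorem}

Here several paths may have the same colour. Nothing is assumed about cardinal arithmetic. In particular, the theorem applies when $\mathfrak c\geq\aleph_{\omega_2}$, in which case there need not be a monochromatic triangle. Our next result shows that neither bound can be improved.

\begin{theorem}\label{B}
\begin{enumerate}
\item If $V=L$ then $\PP$ consists of the singular cardinals of cofinality at least $\omega_2$ and the weakly compact cardinals, so $\min\PP=\aleph_{\omega_2}$. Also, every $c:[\kappa]^2\to\omega$ admits a partition into countably many monochromatic paths iff $\kappa\in\PP$ or $\cf(\kappa)=\omega$.
\item If there are $\omega_1$ supercompact cardinals then, in some forcing extension, every $c:[\aleph_{\omega_1+1}]^2\to\omega$ admits a partition into monochromatic paths of different colours. In this model $\min\PP=\aleph_{\omega_1+1}$.
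\end{enumerate}
\end{theorem}

Thus Theorem \ref{soukup} can hold unchanged for countably many colours at a successor cardinal. On the other hand, we will see that $\PP$ contains no successor of a regular cardinal. This rules out $\omega_2$, and also $\mathfrak c^+$ if $\mathfrak c$ is regular.

The closest earlier work on countably many colours concerns connected rather than path-like subgraphs. Partitions into monochromatic connected sets were studied in \cite{HKSS}. J. Bergfalk, M. Hru\v s\'ak and S. Shelah \cite{BHS} asked when every $c:[\kappa]^2\to\omega$ has a monochromatic $\kappa$-connected subgraph of size $\kappa$, and showed that this fails for $\kappa\leq\mathfrak c$. C. Lambie-Hanson \cite{LH} proved that it holds at regular cardinals above a strongly compact. Hru\v s\'ak, Shelah and J. Zhang \cite{HSZ} proved that it can hold at all regular $\kappa\geq\omega_2$. Paths behave differently because they have to be continued at every limit stage.

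The paper is organized as follows. After fixing notation in Section \ref{notsec}, we give the negative results in Section \ref{negsec}. In Section \ref{framesec} we introduce frames, which take care of the limit stages of a path and ignore the successor stages; the main result there is Lemma \ref{rich}. We use frames in Section \ref{singsec} to settle the problem in ZFC for all singular cardinals below the first fixed point of the aleph function. Regular cardinals are treated in Section \ref{regsec}. The proofs of Theorems \ref{A} and \ref{B} are completed in Section \ref{minsec}. Forcing is used only in these last two sections.

\section{Notations}\label{notsec}

We often identify a 1-1 sequence with its range. Ordinals are sets of ordinals, so $A\setm\gamma=\{\alpha\in A:\alpha\geq\gamma\}$. We write $\cf([\chi]^\sigma)$ for the least size of a $\subseteq$-cofinal subfamily of $[\chi]^\sigma$. A poset is \emph{$\tau$-closed} iff its decreasing sequences of length $<\tau$ have lower bounds.

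\subsection*{Paths} A \emph{path of type $\alpha$} is a 1-1 sequence of vertices $(p_\xi)_{\xi<\alpha}$ such that
$$\{\eta<\xi:p_\eta\text{ is adjacent to }p_\xi\}\text{ is cofinal in }\xi$$
whenever $0<\xi<\alpha$. For $\xi=\eta+1$ this says that $p_\eta$ and $p_\xi$ are adjacent. A single vertex is a path. Every interval of a path is a path, and is connected in the usual sense.

A set of vertices $A$ is \emph{$\kappa$-unseparable} iff for all distinct $u,v\in A$ and every set $F$ of fewer than $\kappa$ vertices, some finite path from $u$ to $v$ has no inner vertex in $F$. A single edge counts as such a path.

\subsection*{Edge colourings} A \emph{colouring} always means an edge colouring $c$ with countably many colours. We let $N(x,i)=\{y:c(x,y)=i\}$ and call its elements the \emph{$i$-neighbours} of $x$. A property holds \emph{in colour $i$} iff it holds in the graph formed by the edges of colour $i$. For disjoint sets $X,Y$, the complete bipartite graph with classes $X$ and $Y$ is denoted by $K_{X,Y}$.

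\section{Colourings without long paths}\label{negsec}

The first colouring below refines the Erd\H os--Kakutani decomposition of $K_{\omega_1}$ into forests \cite{EK}. The third uses S. Todorcevic's walks on ordinals \cite{T}.

\begin{theorem}\label{neg}
Let $\kappa$ and $\lambda$ be infinite cardinals.
\begin{enumerate}
\item If $\cf(\kappa)\leq\omega_1$ then $\kappa\notin\PP$.
\item If $\cf(\lambda)=\omega$ then $K_{\lambda^+}$ has a colouring with no monochromatic path of size $\lambda$.
\item If $\kappa>\omega$ is regular and has a non-reflecting stationary subset then $\kappa\notin\PP$. In particular, $\PP$ contains no successor of a regular cardinal.
\item Every regular $\kappa\in\PP$ is weakly compact in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix injections $e_\beta:\beta\to\omega$ for $\beta<\omega_1$. Let $h_n(\beta)=h_n(\alpha)+1$ if $e_\beta(\alpha)=n$, and $h_n(\beta)=0$ if there is no such $\alpha$. Give the pair $\alpha<\beta$ the colour $(n,h_n(\beta)\bmod 2)$, where $n=e_\beta(\alpha)$. In a fixed colour, each vertex has at most one smaller neighbour, and no vertex has both a smaller and a larger neighbour. So all monochromatic components are stars.

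Now split $\kappa$ into blocks $B_\alpha$ ($\alpha<\cf(\kappa)$) of size $<\kappa$. Give the edges between $B_\alpha$ and $B_\beta$ the colour of $\{\alpha,\beta\}$, and use one new colour inside the blocks. For each monochromatic path there is a block which meets all of its edges. However, a path of size $\kappa$ has $\kappa$ disjoint edges.

(2) For $\lambda=\omega$ use the star forests from (1). Otherwise fix infinite cardinals $\lambda_n<\lambda$ with supremum $\lambda$. Partition each $\beta<\lambda^+$ into sets $F_n(\beta)$ of size at most $\lambda_n$, and let $c(\alpha,\beta)=n$ for $\alpha\in F_n(\beta)$. Suppose that $(p_\xi)_{\xi<\lambda_n^{++}}$ is a path in colour $n$. There is $\delta<\lambda_n^{++}$ of cofinality $\lambda_n^+$ such that $\xi<\delta$ and $p_\eta\in F_n(p_\xi)$ imply $\eta<\delta$. Then all earlier $n$-neighbours of $p_\delta$ lie in $F_n(p_\delta)$, so they are too few to be cofinal.

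(3) Let $S$ be a non-reflecting stationary set of limit ordinals, and split it into stationary sets $S_n$ ($n<\omega$). For limit $\beta<\kappa$ choose a club $C_\beta\subseteq\beta$ disjoint from $S$, and let $C_{\beta+1}=\{\beta\}$ for all $\beta$. The walk from $\beta$ to $\alpha\leq\beta$ is the finite sequence $\beta=\beta_0>\dots>\beta_k=\alpha$ with $\beta_{j+1}=\min(C_{\beta_j}\setm\alpha)$. For $\alpha<\beta$, let $c(\alpha,\beta)$ be the least $n$ such that this walk misses $S_n$.

Suppose that $\delta\in S_n$ and $\beta\geq\delta$. For each term $\beta_j>\delta$ of the walk from $\beta$ to $\delta$, the set $C_{\beta_j}\cap\delta$ is bounded in $\delta$. Hence the walk from $\beta$ to any large enough $\alpha<\delta$ passes through $\delta$. It follows that $N(\beta,n)\cap\delta$ is bounded in $\delta$.

If $(p_\xi)_{\xi<\kappa}$ is a path in colour $n$ then there is a club $C$ of ordinals $\delta$ such that $p_\xi<\delta$ iff $\xi<\delta$. Take a limit point $\delta\in S_n$ of $C$. Then $p_\delta\geq\delta$ and $N(p_\delta,n)\cap\delta$ is unbounded in $\delta$, a contradiction. Finally, if $\lambda$ is regular then $\{\delta<\lambda^+:\cf(\delta)=\lambda\}$ is stationary and does not reflect.

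(4) By (1), $\kappa$ is uncountable. If it is not weakly compact in $L$ then $\square(\kappa)$ holds \cite{T}. Lambie-Hanson \cite[Section 3]{LH} proved from $\square(\kappa)$ that $K_\kappa$ has a colouring with no well-connected set of size $\kappa$. Here $X$ is \emph{well-connected} iff for some colour $i$, any $\alpha<\beta$ in $X$ are joined by a finite path of colour $i$ inside $\kappa\setm\alpha$. If $(p_\xi)_{\xi<\kappa}$ were a monochromatic path then the ordinals $\min\{p_\eta:\eta\geq\xi\}$ for $\xi<\kappa$ would form such a set, as end segments of a path are connected.
\end{proof}

\section{Frames and rich sets}\label{framesec}

In this section we fix a graph, a set of vertices $Y$ and an infinite cardinal $\theta$. By \emph{many $y$} we mean more than $\theta$ vertices $y\in Y$.

\begin{definition}
Let $F=(x_\xi)_{\xi<\alpha}$ be a 1-1 sequence of vertices outside $Y$, and let $0<\xi<\alpha$. A vertex $y\in Y$ \emph{supports} $x_\xi$ iff $y$ is adjacent to $x_\xi$ and $\{\eta<\xi:y\text{ is adjacent to }x_\eta\}$ is cofinal in $\xi$.

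We call $F$ a \emph{frame} iff each term with a limit index is supported by many $y$. A frame is \emph{closed} iff it has a last term. A \emph{gap} of $F$ is a pair of consecutive terms.
\end{definition}

\begin{obs}\label{insert}
\begin{enumerate}
\item If we insert closed frames into some gaps of a frame, or put a frame after a closed frame, then we get a frame, provided that all frames involved are disjoint. The limit terms of the new frame are those of the old ones, and they keep their supporters.
\item If an infinite set $D$ outside $Y$ contains a closed frame of size $|D|$ then all of $D$ can be ordered as a closed frame.
\item Let $\chi$ be singular. Suppose that $D\setm E$ contains a closed frame of size $\sigma$ whenever $|E|<\chi$ and $\sigma<\chi$ is regular. Then $D$ contains a closed frame of size $\chi$.
\end{enumerate}
\end{obs}

\begin{proof}
For (1), note that the old predecessors of a limit term are cofinal among the new ones. For (2), insert the missing vertices into distinct gaps. For (3), take a closed frame $F$ of size $\cf(\chi)$. Then choose, one after the other, $\cf(\chi)$ further disjoint closed frames whose sizes increase to $\chi$, and insert them into distinct gaps of $F$.
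\end{proof}

Sequences in which all terms have enough supporters yield paths. We state this for a colouring, and allow the required number of supporters to vary.

\begin{obs}\label{realize}
Suppose that $K_{X,Y}$ is coloured and $\mc F$ is a family of disjoint 1-1 sequences in $X$, each with an assigned colour. Suppose that each non-initial term $x$ is given an infinite cardinal $\theta(x)$ so that
\begin{enumerate}
\item $x$ has more than $\theta(x)$ supporters in the colour of its sequence, and
\item at most $\theta(x)$ terms $x'$ satisfy $\theta(x')\leq\theta(x)$.
\end{enumerate}
Then the members of $\mc F$ extend to disjoint paths of the assigned colours in $K_{X,Y}$.
\end{obs}

\begin{proof}
Going through the terms in non-decreasing order of $\theta(x)$, we can choose distinct supporters $y(x)$. Put $y(x)$ immediately before $x$.
\end{proof}

The next lemma builds a long frame from short ones along a club. It plays the role that \cite[Lemmas 4.3 and 4.6]{S} play for finitely many colours.

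\begin{lemma}\label{club}
Let $\kappa>\omega$ be regular, let $A\subseteq Z\subseteq\kappa$ be unbounded sets of vertices outside $Y$, and let $\Gamma$ be any graph on $Z$. Let $C\subseteq\kappa$ be a club of limit ordinals. Suppose that the sets $D_\delta$ $(\delta\in C)$ satisfy $A\cap\delta\subseteq D_\delta\subseteq Z\cap\delta$, that $D_{\delta'}\cap\delta\subseteq D_\delta$ for $\delta<\delta'$, and that
\begin{enumerate}
\item each $D_\delta$ is $\kappa$-unseparable in $\Gamma$;
\item for each $\delta\in C$ there is $x\in A\setm\delta$ such that many $y$ are adjacent to $x$ and have a set of neighbours in $D_\delta$ which is unbounded in $\delta$;
\item for each infinite $\gamma<\kappa$ there is $\delta\in C$ such that $D_\delta\setm\gamma$ contains a closed frame of size $|\gamma|$.
\end{enumerate}
Then there is a frame $T$ of type $\kappa$ with $A\subseteq T\subseteq Z$ whose gaps are edges of $\Gamma$. If $A$ is a clique of $\Gamma$ then we can arrange that $\kappa$ many gaps of $T$ lie within $A$.
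\end{lemma}

\begin{proof}
We build closed frames $T_\alpha$ ($\alpha<\kappa$) of size $<\kappa$, each end extending the earlier ones. The gaps of $T_\alpha$ will be edges of $\Gamma$ and its last term will be in $A$. We also choose $\gamma_\alpha<\delta_\alpha$ in $C$. Let $T_0$ be a single point of $A$.

Suppose that $T_\alpha$ is given, with last term $u$. Pick distinct $a,b\in A\setm T_\alpha$. Pick $\gamma_\alpha\in C$ above $T_\alpha\cup\{a,b\}$ and above $\delta_\beta$ for all $\beta<\alpha$. By (3), there are $\delta_\alpha\in C$ and a closed frame $F\subseteq D_{\delta_\alpha}\setm\gamma_\alpha$ of size $|\gamma_\alpha|$. Insert the elements of $(D_{\delta_\alpha}\cap\gamma_\alpha)\setm(T_\alpha\cup\{a,b\})$ into distinct gaps of $F$, and call the result $F'$. Then
$$(u,a)^\frown F'{}^\frown(b)$$
is a closed frame of size $<\kappa$ in $D_{\delta_\alpha}$. Consider one by one its gaps which are not edges of $\Gamma$. By (1), we can fill each with the inner vertices of a finite path of $\Gamma$, avoiding all vertices used so far. Attaching the result to $T_\alpha$ at $u$ gives $T_{\alpha+1}$. Note that
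$$A\cap\gamma_\alpha\subseteq D_{\delta_\alpha}\cap\gamma_\alpha\subseteq T_{\alpha+1}.$$

If $\alpha$ is a limit, let $T'=\bigcup_{\beta<\alpha}T_\beta$ and $\delta=\sup_{\beta<\alpha}\gamma_\beta\in C$. For $\beta<\alpha$ we have $T_\beta\subseteq\gamma_\beta<\delta$ and $D_\delta\cap\gamma_\beta\subseteq D_{\delta_\beta}\cap\gamma_\beta\subseteq T'$. So every subset of $D_\delta$ which is unbounded in $\delta$ is a cofinal subset of the sequence $T'$. Hence $T_\alpha=T'{}^\frown(x)$ is a frame, where $x$ is given by (2).

Now $T=\bigcup_{\alpha<\kappa}T_\alpha$ is as required. If $A$ is a clique then the pairs $(u,a)$ are gaps of $T$.
\end{proof}

\begin{definition}
A non-empty set $D$ outside $Y$ is \emph{rich}, or \emph{$\theta$-rich}, iff $|D|\leq\theta$ and many $y$ have $|D|$ neighbours in $D$.
\end{definition}

These neighbourhoods may all be different, which is what lets us avoid cardinal arithmetic. Note that an infinite rich set $D$ stays rich if fewer than $|D|$ points are removed.

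\begin{definition}
A cardinal $\kappa$ is \emph{tame} iff at least one of the following holds:
\begin{enumerate}[(a)]
\item there is no $\lambda\leq\kappa$ with $\aleph_\lambda=\lambda$;
\item $\cf([\chi]^\sigma)=\chi$ for all cardinals $\sigma,\chi$ with $\omega\leq\sigma<\cf(\chi)\leq\chi\leq\kappa$.
\end{enumerate}
\end{definition}

Cardinals below a tame cardinal are tame. The cardinal $\aleph_{\omega_2}$ is tame by (a), and under GCH every cardinal is tame by (b).

\begin{lemma}\label{descent}
If $D$ is a rich set of tame size and $\sigma\leq|D|$ is an infinite regular cardinal then $D$ has a rich subset of size $\sigma$.
\end{lemma}

\begin{proof}
For infinite regular $\tau\leq|D|$, let $f(\tau)$ be the least size of a set $D'\subseteq D$ in which many $y$ have at least $\tau$ neighbours. Then $f$ is non-decreasing and $\tau\leq f(\tau)\leq|D|$. We need $f(\sigma)=\sigma$.

First note that $\cf(f(\tau))=\tau$. Indeed, write $D'$ as an increasing union of $\cf(f(\tau))$ smaller sets. If $\cf(f(\tau))\neq\tau$ then each subset of $D'$ of size $\tau$ meets one of these in $\tau$ points. As there are at most $\theta$ of them, the same one works for many $y$, which contradicts minimality.

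Suppose that $f(\sigma)>\sigma$. Then $f(\sigma)$ is singular, so $\sigma^+<|D|$. Assume (b), and let $D'$ witness the value of $f(\sigma^+)$. Since $\cf(|D'|)=\sigma^+$, there is a cofinal family in $[D']^\sigma$ of size $|D'|\leq\theta$. Many $y$ have $\sigma$ neighbours in the same member of this family, a contradiction.

Now assume (a). Let $I$ be the set of regular $\tau\in[\sigma,|D|]$ such that $f(\tau')>\tau'$ for all regular $\tau'\in[\sigma,\tau]$, and let $\lambda=\sup I$. If $\tau\in I$ then $f(\tau)$ is singular of cofinality $\tau$, so $f(\tau)\geq\aleph_\tau$. By monotonicity, all regular cardinals in $[\tau,f(\tau))$ belong to $I$. Hence $I$ has no largest element and $\aleph_\tau\leq\lambda$ for all $\tau\in I$. This gives $\aleph_\lambda=\lambda\leq|D|$, a contradiction.
\end{proof}

The first fixed point of the aleph function is a similar threshold in the work of M. Gitik and M. Golshani \cite{GG}. We can now prove the main result of this section.

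\begin{lemma}\label{rich}
Every rich set of tame size can be ordered as a closed frame.
\end{lemma}

\begin{proof}
We use induction on the size $\chi$ of the rich set $D$; the finite case is trivial. By Lemma \ref{descent} and the inductive hypothesis, $D\setm E$ contains closed frames of all regular sizes below $\chi$ whenever $|E|<\chi$. If $\chi$ is singular then we are done by Observation \ref{insert}(3) and (2).

Let $\chi$ be regular. By Observation \ref{insert}(3), $D\setm E$ contains closed frames of all infinite sizes below $\chi$ whenever $|E|<\chi$. Let $Y'$ be the set of $y\in Y$ with $\chi$ neighbours in $D$. As $\chi\leq\theta<|Y'|$, some $x^*\in D$ has many neighbours in $Y'$. It suffices to order $D\setm\{x^*\}$ as a frame of type $\chi$, since we can then put $x^*$ at the end. This is trivial for $\chi=\omega$, so assume $\chi>\omega$ and identify $D\setm\{x^*\}$ with $\chi$.

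For $x<\chi$ and limit $\delta<\chi$, let $Y(x,\delta)$ be the set of $y\in Y$ which are adjacent to $x$ and to unboundedly many elements of $\delta$. Pick $y\in Y'$ outside all those $Y(x,\delta)$ which have size at most $\theta$. Let $C\subseteq\chi$ be the club of limit points of the neighbourhood of $y$. Apply Lemma \ref{club} with $A=Z=\chi$, $D_\delta=\delta$ and $\Gamma$ complete. Condition (1) is trivial, any neighbour $x\in\chi\setm\delta$ of $y$ witnesses (2), and (3) was checked above.
\end{proof}

\section{The decomposition theorem for singular cardinals}\label{singsec}

We will derive our ZFC results from the following theorem on covering one class of a bipartite graph.

\begin{theorem}\label{oneside}
Suppose that $|X|$ is tame, and that either $|X|<|Y|$, or $|X|=|Y|$ is singular of cofinality different from $\omega_1$. Then for every colouring of $K_{X,Y}$, the set $X$ is covered by countably many disjoint monochromatic paths.
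\end{theorem}

\subsection{Covering all but a few vertices}

We first remove rich sets greedily, and use the well ordering of the cardinals to see that almost nothing is left. This gives too many sets, so we have to make sure that they can be joined into countably many paths.

\begin{lemma}\label{most}
Let $\nu\geq\omega_2$ be regular, and let $X$ be the increasing union of sets $X_\zeta$ $(\zeta<\nu)$ of tame size. Suppose that $(\theta_\zeta)_{\zeta<\nu}$ is a non-decreasing sequence of cardinals with $\cf([\nu]^\omega)\leq\theta_0$ and $|X_\zeta|\leq\theta_\zeta<|Y|$. Then for every colouring $c$ of $K_{X,Y}$, countably many disjoint monochromatic paths cover all but at most $\nu$ vertices of $X$.
\end{lemma}

\begin{proof}
Note that $\nu\leq\theta_0$. Fix a cofinal family $\mc S\subseteq[\nu]^\omega$ of size at most $\theta_0$. We will choose $y_\zeta\in Y$ by recursion on $\zeta<\nu$. We write
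$$A(\zeta,i)=N(y_\zeta,i)\cap X_\zeta\quad\text{and}\quad A(s,i)=\bigcap_{\zeta\in s}A(\zeta,i),$$
where $s$ always denotes a non-empty finite subset of $\nu$. For $S\in\mc S$, call $(\zeta,i)$ \emph{$S$-anchored} iff
$$|A(\zeta,i)\cap A(\eta,i)|>\nu\text{ for some }\eta\in S\cap\zeta.$$
Call $(s,i)$ $S$-anchored iff $(\max s,i)$ is. Along with the $y_\zeta$, we define for each $S\in\mc S$ a decreasing sequence of sets $R^S_\zeta\subseteq X$.

At stage $\zeta$, do the following separately for each $S$. Start with the set $R=X\cap\bigcap_{\eta<\zeta}R^S_\eta$. As long as there is an $S$-anchored pair $(s,i)$ with $s\subseteq\zeta$ such that $R\cap A(s,i)$ is $\theta_{\max s}$-rich in colour $i$, remove $R\cap A(s,i)$ from $R$ and call it an \emph{$S$-piece}. Take intersections at limit steps. No pair $(s,i)$ can be used twice, so the process stops. Let $R^S_\zeta$ be what remains. Now choose $y_\zeta$ so that
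\begin{enumerate}[(i)]
\item for every $i$, any two points of $A(\zeta,i)$ have more than $\theta_\zeta$ common $i$-neighbours;
\item if $S\in\mc S$, $s\subseteq\zeta$, $(s,i)$ is $S$-anchored and $D=R^S_\zeta\cap A(s,i)$ is non-empty, then $|N(y_\zeta,i)\cap D|<|D|$.
\end{enumerate}
For (i), we avoid those sets $N(x,i)\cap N(x',i)$ with $x,x'\in X_\zeta$ which have size at most $\theta_\zeta$. In (ii) there are at most $\theta_\zeta$ triples $(S,s,i)$. Each excludes at most $\theta_\zeta$ vertices, because $D$ is not $\theta_{\max s}$-rich. So $y_\zeta$ exists.

Let $E$ be the union of those sets $A(\zeta,i)\cap A(\eta,i)$ which have size at most $\nu$. Then $|E|\leq\nu$.

\begin{lclaim}
There is $S\in\mc S$ such that for every $x\in X\setm E$, the pair $(\zeta,c(x,y_\zeta))$ is $S$-anchored for unboundedly many $\zeta<\nu$.
\end{lclaim}

\begin{proof}
For $x\in X$, choose a countable $T_x\subseteq\nu$ such that for each $i$, if $x\in A(\zeta,i)$ for some $\zeta$ then this holds for some $\zeta\in T_x$. Suppose that the claim fails. For $\beta<\omega_1$, choose $S_\beta\in\mc S$ containing $\bigcup_{\alpha<\beta}T_{x_\alpha}$ and a point $x_\beta\in X\setm E$ which witnesses the failure for $S_\beta$.

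Since $\nu>\omega_1$ is regular, there is $\zeta<\nu$ above all the sets $T_{x_\beta}$ such that, for every $\beta$, we have $x_\beta\in X_\zeta$ and $(\zeta,c(x_\beta,y_\zeta))$ is not $S_\beta$-anchored. Pick $\alpha<\beta$ and $i$ with $c(x_\alpha,y_\zeta)=c(x_\beta,y_\zeta)=i$. There is $\eta\in T_{x_\alpha}\subseteq S_\beta$ with $x_\alpha\in A(\zeta,i)\cap A(\eta,i)$. This intersection has size $>\nu$, as $x_\alpha\notin E$. So $(\zeta,i)$ is $S_\beta$-anchored, a contradiction.
\end{proof}

Fix such an $S$. From now on, piece means $S$-piece. The pieces are disjoint and there are at most $\nu$ of them.

\begin{lclaim}
Every $x\in X\setm E$ lies in a piece.
\end{lclaim}

\begin{proof}
Choose $i$ and $\zeta_0<\zeta_1<\dots$ such that $x\in A(\zeta_n,i)$ and $(\zeta_n,i)$ is $S$-anchored for all $n<\omega$. If $x$ is in no piece then it belongs to each of the sets
$$D_n=R^S_{\zeta_{n+1}}\cap A(\{\zeta_0,\dots,\zeta_n\},i).$$
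But $D_{n+1}\subseteq N(y_{\zeta_{n+1}},i)\cap D_n$. So (ii) gives $|D_0|>|D_1|>\cdots$, which is impossible.
\end{proof}

It remains to cover the pieces of size $>\nu$. If such a piece $D$ was removed using $(s,i)$, let $\zeta(D)=\max s$ and choose $\eta\in S$ with $|A(\zeta(D),i)\cap A(\eta,i)|>\nu$. Sort these pieces into countably many groups according to the pair $(\eta,i)$.

In each non-empty group, fix a piece $D^*$. By Lemma \ref{rich}, it contains a frame of type $\nu$ in colour $i$ (with $\theta=\theta_{\zeta(D^*)}$); we call this the \emph{spine} of the group. For every piece $D$ of the group, choose
$$u_D,u'_D\in A(\zeta(D^*),i)\cap A(\eta,i)\quad\text{and}\quad v_D,v'_D\in A(\zeta(D),i)\cap A(\eta,i).$$
We can make all these vertices distinct, over all groups, and keep them off the spines. Together with the spines they form a set $W$ of size at most $\nu$.

Each $D\setm W$ is still $\theta_{\zeta(D)}$-rich, so Lemma \ref{rich} orders it as a closed frame $F_D$. Insert the sequences
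$$(u_D,v_D)^\frown F_D{}^\frown(v'_D,u'_D)$$
into distinct gaps of the spine. This gives one sequence for each group, in which any two consecutive terms lie in a common set $A(\zeta,i)$. Let $\theta(x)=\theta_{\zeta(D)}$ for the non-initial terms $x$ of $F_D$, and $\theta(x)=\theta_0$ for the at most $\nu$ other terms. Each non-initial term $x$ has more than $\theta(x)$ supporters: for successor terms by (i), and for limit terms by Observation \ref{insert}(1). At most $\nu\cdot\theta_\zeta=\theta_\zeta$ terms have $\theta(x)\leq\theta_\zeta$. So Observation \ref{realize} provides the paths.
\end{proof}

\subsection{Covering small sets}

The previous lemma says nothing about sets of size $\omega_1$ or $\omega_2$. For these we use a single vertex outside an elementary submodel, and keep the paths apart by an Ulam matrix.

\begin{lemma}\label{small}
Suppose that $|X|=\kappa\in\{\omega_1,\omega_2\}$ and $|Y|>\kappa$. Then for every colouring $c$ of $K_{X,Y}$, countably many disjoint monochromatic paths cover all but fewer than $\kappa$ vertices of $X$.
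\end{lemma}

\begin{proof}
Let $X=\kappa=\tau^+$ and $\theta=\kappa$. Fix injections $e_\beta:\beta\to\tau$ for $\beta<\kappa$, and let $Z(\alpha,n)=\{\beta>\alpha:e_\beta(\alpha)=n\}$ for $\alpha<\kappa$ and $n<\tau$. Join two points of $X$ in the graph $\Gamma_i$ iff they have many common $i$-neighbours.

For a large regular $\Theta$, take $M\prec H(\Theta)$ of size $\kappa$ which includes $\kappa$ and contains $X$, $Y$, $c$ and $(e_\beta)_{\beta<\kappa}$. Pick $y\in Y\setm M$. Every set in $M$ of size at most $\kappa$ is a subset of $M$, so
\begin{equation}\label{generic}
\text{if }y\in Y'\subseteq Y\text{ and }Y'\in M\text{ then }|Y'|>\kappa.\tag{$*$}
\end{equation}
In particular, $A_i=N(y,i)$ is a clique of $\Gamma_i$. Let $I=\{i:|A_i|=\kappa\}$. It suffices to cover $\bigcup_{i\in I}A_i$.

\begin{lclaim}
There are pairwise disjoint subsets $Z_i$ $(i\in I)$ of $X$ with $Z_i\in M$ and $|Z_i\cap A_i|=\kappa$.
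\end{lclaim}

\begin{proof}
Let $F_i(\alpha)=\{n<\tau:|Z(\alpha,n)\cap A_i|=\kappa\}$. For fixed $i\in I$ and $\alpha$, we have $e_\beta(\alpha)\in F_i(\alpha)$ for all large $\beta\in A_i$. Since each $e_\beta$ is injective, a finite set $F$ equals $F_i(\alpha)$ for at most $|F|$ values of $\alpha$. So $F_i(\alpha)$ is finite for at most $\tau$ values of $\alpha$. Fix $\alpha$ such that $F_i(\alpha)$ is infinite for all $i\in I$. Choose distinct $n_i\in F_i(\alpha)$ and let $Z_i=Z(\alpha,n_i)$.
\end{proof}

Fix $i\in I$. We apply Lemma \ref{club} in colour $i$ to $Z=Z_i$, $A=A_i\cap Z$ and the graph $\Gamma$ induced by $\Gamma_i$ on $Z$. For $\delta<\kappa$, the clique $A\setm\delta$ lies in a single component $B_\delta$ of the graph induced by $\Gamma$ on $Z\setm\delta$. Let
$$D_\delta=\{x\in Z\cap\delta:x\text{ has a $\Gamma$-neighbour in }B_\delta\}.$$
The set $B_\delta$ is definable from $\Gamma$, $\delta$ and any one of its elements, so $D_\delta\in M$. Clearly $A\cap\delta\subseteq D_\delta$. If $\delta<\delta'$ then $B_{\delta'}\subseteq B_\delta$ and so $D_{\delta'}\cap\delta\subseteq D_\delta$.

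For each pair of points which can be separated in $\Gamma$ by fewer than $\kappa$ vertices, fix such a separating set. Let $C$ be the club of those limit points $\delta$ of $A$ which include the fixed separating sets of all pairs below $\delta$. We check the three conditions of Lemma \ref{club}.

(1) Any two points of $D_\delta$ are joined by a path through $B_\delta$, and $B_\delta\cap\delta=\emptyset$. So for $\delta\in C$ they cannot be separated by fewer than $\kappa$ vertices.

(2) Take any $x\in A\setm\delta$. The vertex $y$ has the required property, and hence many vertices do by \eqref{generic}.

(3) Choose $\delta\in C$ with $|A\cap\delta\setm\gamma|=\tau$. Then $D_\delta\setm\gamma$ has size $\tau$ and is rich by \eqref{generic}. Order it as a closed frame by Lemma \ref{rich}, and take the initial segment of type $|\gamma|+1$.

We obtain frames $T_i\subseteq Z_i$ whose gaps are edges of $\Gamma_i$, with $\kappa$ many gaps within $A_i$. Insert the points of $A_i\setm\bigcup_{j\in I}T_j$ into distinct such gaps of $T_i$. All gaps are still edges of $\Gamma_i$, so Observation \ref{realize} applies with $\theta(x)=\kappa$.
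\end{proof}

\subsection{The decomposition}

We need one estimate from pcf theory. It is trivial for $\kappa=\aleph_{\omega_2}$, as $\cf([\omega_2]^\omega)=\omega_2$.

\begin{obs}\label{cov}
If $\kappa$ is tame and singular with $\nu=\cf(\kappa)>\omega$ then $\cf([\nu]^\omega)<\kappa$.
\end{obs}

\begin{proof}
This is clear under (b). Assume (a). As $\kappa\geq\aleph_\nu$, it suffices to prove $\cf([\rho]^\omega)<\aleph_\rho$ by induction on infinite $\rho\leq\kappa$. Write $\rho=\aleph_{\delta+n}$, where $n<\omega$ and $\delta$ is zero or a limit. Then $\cf([\rho]^\omega)\leq\rho\cdot\cf([\aleph_\delta]^\omega)$ and $\rho<\aleph_\rho$, which settles the case $\delta=0$. Shelah proved that $\cf([\aleph_\delta]^{|\delta|})<\aleph_{|\delta|^{+4}}$ for every limit $\delta<\aleph_\delta$; see \cite[Section 7]{AM}. Since $|\delta|^{+4}<\rho$, this and the inductive hypothesis give
$$\cf([\aleph_\delta]^\omega)\leq\cf([\aleph_\delta]^{|\delta|})\cdot\cf([|\delta|]^\omega)<\aleph_\rho.\qedhere$$
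\end{proof}

\begin{proof}[Proof of Theorem \ref{oneside}]
Countable sets are covered by single vertices, so we may suppose that $X$ is uncountable. The set $Y$ splits into infinitely many sets of size $|Y|$. Hence we may cover $X$ in countably many rounds, using a new part of $Y$ in each round for the vertices which are still uncovered.

If $|X|\leq\omega_2$ then apply Lemma \ref{small} at most twice. If $\omega_2<|X|<|Y|$ then Lemma \ref{most}, with $\nu=\omega_2$, $X_\zeta=X$ and $\theta_\zeta=|X|$, reduces the problem to the previous case.

Finally, let $|X|=|Y|$ be singular of cofinality $\nu$. If $\nu=\omega$ then split $X$ into countably many smaller sets. If $\nu\geq\omega_2$ then write $X$ as an increasing union of smaller sets $X_\zeta$ ($\zeta<\nu$), and let $\theta_\zeta=|X_\zeta|+\cf([\nu]^\omega)$. By Observation \ref{cov}, Lemma \ref{most} applies. It leaves at most $\nu<|Y|$ vertices, and this case is already done.
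\end{proof}

\begin{obs}\label{layers}
Let $\kappa$ be infinite. Suppose that the conclusion of Theorem \ref{oneside} holds whenever $|X|\leq|Y|=\kappa$. Then every colouring of $K_\kappa$ or $K_{\kappa,\kappa}$ admits a partition into countably many monochromatic paths.
\end{obs}

\begin{proof}
Split the vertices into sets $V_n$ ($n<\omega$) of size $\kappa$, taken alternately from the two classes in the bipartite case. In step $n$, let $X$ be the uncovered part of $V_n$ and let $Y=V_{n+1}$.
\end{proof}

\begin{theorem}\label{singular}
Let $\kappa$ be a tame singular cardinal. Then
\begin{enumerate}
\item every colouring of $K_\kappa$ admits a partition into countably many monochromatic paths iff $\cf(\kappa)\neq\omega_1$, and
\item $\kappa\in\PP$ iff $\cf(\kappa)\geq\omega_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\cf(\kappa)\neq\omega_1$, the partition exists by Theorem \ref{oneside} and Observation \ref{layers}. If $\cf(\kappa)>\omega$ then any partition into countably many paths contains a path of size $\kappa$. The remaining implications follow from this and Theorem \ref{neg}(1).
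\end{proof}

We also get the Ramsey numbers of transfinite paths.

\begin{cor}
Let $\lambda$ be infinite with $\lambda^+$ tame. The least $\kappa$ such that every colouring of $K_\kappa$ has a monochromatic path of size $\lambda$ is $\lambda$ if $\lambda\in\PP$, is $\lambda^{++}$ if $\cf(\lambda)=\omega$, and is $\lambda^+$ otherwise.
\end{cor}

\begin{proof}
For the upper bounds, apply Theorem \ref{oneside} with $|Y|=|X|^+$, taking $|X|=\lambda$ if $\cf(\lambda)>\omega$ and $|X|=\lambda^+$ otherwise. The only non-trivial lower bound is Theorem \ref{neg}(2).
\end{proof}

\section{The decomposition theorem for regular cardinals}\label{regsec}

By Theorem \ref{neg}(4), positive results at regular cardinals require large cardinals. We begin with an easy case.

\begin{obs}\label{trace}
Suppose that $c$ colours $K_{X,Y}$, that $\kappa\geq|X|$ is infinite, and that $X$ is the union of an increasing sequence of sets $X_\xi$. Let $g:X\to\omega$ be such that for each $\xi$, there are $\kappa$ many $y\in Y$ with $c(x,y)=g(x)$ for all $x\in X_\xi$. Then $X$ is covered by disjoint monochromatic paths, one in each colour from the range of $g$.
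\end{obs}

\begin{proof}
Well order $X$ so that each $X_\xi$ is an initial segment. In this order, each non-initial term of $g^{-1}(i)$ has $\kappa$ supporters in colour $i$. Choose distinct supporters by a recursion of length at most $\kappa$, and insert them as before.
\end{proof}

\begin{cor}\label{wc}
If $\kappa$ is weakly compact then every colouring of $K_\kappa$ admits a partition into countably many monochromatic paths.
\end{cor}

\begin{proof}
Let $|X|\leq|Y|=\kappa$, and write $X$ as an increasing union of sets $X_\xi$ ($\xi<\kappa$) of size $<\kappa$. The functions on $X_\xi$ which agree with $c(\cdot,y)$ for $\kappa$ many $y$ form a tree of height $\kappa$ under restriction, with levels of size $<\kappa$. A cofinal branch gives $g$ as in Observation \ref{trace}. Now use Observation \ref{layers}.
\end{proof}

\subsection{Preparations}

\begin{definition}
Let $\sigma<\kappa$ be infinite, with $\kappa$ regular. A \emph{generic $\sigma$-measure} on $\kappa$ is a $\sigma^+$-closed poset $\QQ$ together with a name $\dot U$ for which $\QQ$ forces the following: $\dot U$ is an ultrafilter on the ground model subsets of $\kappa$, its members are unbounded, and it is closed under intersections of ground model sequences of length at most $\sigma$.
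\end{definition}

Using a bijection, we can move a generic $\sigma$-measure so that $\dot U$ is forced to contain any given unbounded set.

The \emph{approachability property} $\AP_\lambda$ says that there are families $\mc A_\gamma$ ($\gamma<\lambda^+$) of size at most $\lambda$ such that club many $\delta<\lambda^+$ have a cofinal subset of type $\cf(\delta)$ whose proper initial segments all lie in $\bigcup_{\gamma<\delta}\mc A_\gamma$. We use it only through the following result.

\begin{theorem}[Shelah \cite{Sh}; see \cite{E}]\label{preserve}
If $\AP_\lambda$ holds and $\sigma<\lambda$ is regular then $\sigma^+$-closed forcing preserves the stationarity of subsets of $\{\delta<\lambda^+:\cf(\delta)=\sigma\}$.
\end{theorem}

The goal of this section is the following theorem.

\begin{theorem}\label{regular}
Let $\lambda$ be a strong limit cardinal with $\omega<\cf(\lambda)<\lambda$ and $\kappa=\lambda^+=2^\lambda$. Suppose that $\kappa$ carries a generic $\sigma$-measure for every infinite $\sigma<\lambda$. Suppose also that either $\AP_\lambda$ holds or the posets of these measures are trivial. Then every colouring of $K_\kappa$ admits a partition into monochromatic paths of different colours.
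\end{theorem}

Fix $\lambda$ and $\kappa$ as in the theorem, and a colouring $c:[\kappa]^2\to\omega$. Given a generic measure $(\QQ,\dot U)$, a condition $q\in\QQ$ and $i<\omega$, let
$$B(q,i)=\{x<\kappa:\text{some }r\leq q\text{ forces }N(x,i)\in\dot U\}.$$
These sets shrink when $q$ is extended. Countable completeness gives $\bigcup_{i<\omega}B(q,i)=\kappa$ for every $q$.

The next lemma replaces the generic partition of $\kappa$ by sets in the ground model. The pairs of conditions in its proof are analogous to the frequent pairs of \cite{HSZ}.

\begin{lemma}\label{blocks}
Let $(\QQ,\dot U)$ be a generic $\omega_1$-measure on $\kappa$, and suppose that $Y\in\dot U$ is forced. Then there are $q\in\QQ$, $J\subseteq\omega$ and sets $H_i\subseteq\kappa$ $(i\in J)$ such that
\begin{enumerate}[(a)]
\item $\kappa\setm\bigcup_{i\in J}H_i$ is bounded;
\item $H_i$ is $\kappa$-unseparable in colour $i$, and each of its points has an $i$-neighbour in $Y$;
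\item $B(r,i)\cap H_i$ is unbounded for all $r\leq q$ and $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a single step of the construction.

\begin{lclaim}
For every $p\in\QQ$ and unbounded $R\subseteq\kappa$ there are $i<\omega$ and $q,q'\leq p$ such that $B(r,i)\cap B(r',i)\cap R$ is unbounded for all $r\leq q$ and $r'\leq q'$.
\end{lclaim}

\begin{proof}
Suppose not. Start with $q_\alpha=p$ for $\alpha<\omega_1$, and list the triples $(\alpha,\beta,i)$ with $\alpha<\beta<\omega_1$ and $i<\omega$ in type $\omega_1$. For each triple in turn, extend $q_\alpha$ and $q_\beta$ so that $B(q_\alpha,i)\cap B(q_\beta,i)\cap R$ is bounded. Take lower bounds at limits and at the end. Pick $x\in R$ above all the bounded sets obtained. For each $\alpha$ there is $i$ with $x\in B(q_\alpha,i)$. Two indices get the same $i$, a contradiction.
\end{proof}

Given $p$ and $R$, take $i,q,q'$ as in the claim and let
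$$H_i=R\cap(B(q,i)\cup B(q',i)).$$
Then (c) holds for $H_i$ below $q$. If $x\in H_i$ then some condition forces $N(x,i)\cap Y\in\dot U$, so this set is non-empty.

To check unseparability, let $\gamma<\kappa$. Suppose that $x\in B(q,i)$ and $x'\in B(q',i)$, as witnessed by $r$ and $r'$. Pick $z\in B(r,i)\cap B(r',i)\setm\gamma$. An extension of $r$ forces $N(x,i)\cap N(z,i)\in\dot U$, so $x$ and $z$ have a common $i$-neighbour above $\gamma$. The same holds for $x'$ and $z$. So $x$ and $x'$ are connected in colour $i$ through $\kappa\setm\gamma$. Two points of $B(q,i)$ can be connected via a point of $B(q',i)\setm\gamma$, and vice versa. This proves (b).

Now start with any $p$ and with $R=\kappa$. Repeat the above step as long as $R$ is unbounded, each time replacing $(p,R)$ by $(q,R\setm H_i)$. Take lower bounds and intersections at limits. After a step with colour $i$, the new set $R$ is disjoint from $B(r,i)$ for all $r\leq q$, so $i$ never occurs again. Hence the process ends after countably many steps, and the last condition is as required.
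\end{proof}

\subsection{One unseparable set in each colour}

A path of type $\kappa$ has limit stages of every cofinality below $\lambda$, and a single generic measure only helps with boundedly many cofinalities. We therefore use $\cf(\lambda)$ measures, together with one more which makes their colours fit together.

Let $\nu=\cf(\lambda)$, and fix cardinals $(\sigma_\xi)_{\xi<\nu}$ increasing to $\lambda$ with $\sigma_0\geq\nu$.

\begin{lemma}\label{select}
There are $I\subseteq\omega$, sets $V_i\subseteq\kappa$ $(i\in I)$, and generic $\sigma_\xi$-measures $(\QQ_\xi,\dot U_\xi)$ with conditions $q_\xi\in\QQ_\xi$ $(\xi<\nu)$ such that
\begin{enumerate}
\item $V_i$ is $\kappa$-unseparable in colour $i$;
\item for each $i\in I$ there are unboundedly many $\xi<\nu$ such that $B(r,i)\cap V_i$ is unbounded for all $r\leq q_\xi$ in $\QQ_\xi$;
\item $X=\kappa\setm\bigcup_{i\in I}V_i$ is bounded, and there is an unbounded $Y\subseteq\kappa\setm X$ such that no edge between $X$ and $Y$ has a colour in $I$.
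\end{enumerate}
\end{lemma}

\begin{proof}
Fix a generic $\nu$-measure $(\QQ^*,\dot U^*)$. For $H\subseteq\kappa$, $i<\omega$ and $\gamma<\kappa$, let
$$T_i(H,\gamma)=\{y\in\kappa\setm\gamma:y\text{ has an $i$-neighbour in }H\setm\gamma\}.$$
These sets decrease as $\gamma$ grows. We construct decreasing sequences of conditions $p_\xi\in\QQ^*$ and sets $Y_\xi\subseteq\kappa$ ($\xi\leq\nu$) such that $p_\xi$ forces $Y_\xi\in\dot U^*$. In particular, each $Y_\xi$ is unbounded. Let $Y_0=\kappa$, and take lower bounds and intersections at limits.

Given $p_\xi$ and $Y_\xi$, choose a generic $\sigma_\xi$-measure $(\QQ_\xi,\dot U_\xi)$ with $Y_\xi\in\dot U_\xi$ forced. Lemma \ref{blocks} gives $q_\xi$, $J_\xi$ and sets $H^\xi_i$ ($i\in J_\xi$). Starting from $p_\xi$ and $Y_\xi$, go through the colours $i\in J_\xi$ in turn. If the current condition forces $T_i(H^\xi_i,\gamma)\in\dot U^*$ for every $\gamma<\kappa$ then call $(\xi,i)$ \emph{selected}. Otherwise extend it to force $T_i(H^\xi_i,\gamma)\notin\dot U^*$ for some $\gamma=\gamma(\xi,i)$, and remove $\gamma\cup T_i(H^\xi_i,\gamma)$ from the current set. After these countably many steps we arrive at $p_{\xi+1}$ and $Y_{\xi+1}$.

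Let $I$ be the set of $i$ such that $(\xi,i)$ is selected for unboundedly many $\xi$. For $i\in I$, let
\begin{align*}
H_i&=\bigcup\{H^\xi_i:(\xi,i)\text{ is selected}\},\\
V_i&=H_i\cup\{x<\kappa:N(x,i)\cap T_i(H_i,\gamma)\neq\emptyset\text{ for all }\gamma<\kappa\}.
\end{align*}
Then (2) follows from Lemma \ref{blocks}(c).

For (1), let $\gamma<\kappa$. If $(\xi,i)$ and $(\zeta,i)$ are selected then $p_\nu$ forces $T_i(H^\xi_i,\gamma)\cap T_i(H^\zeta_i,\gamma)\in\dot U^*$. So some $y\geq\gamma$ has $i$-neighbours in both $H^\xi_i\setm\gamma$ and $H^\zeta_i\setm\gamma$. As $H^\xi_i$ and $H^\zeta_i$ are $\kappa$-unseparable, it follows that $H_i$ is too. Each point of $V_i\setm H_i$ is joined to $H_i\setm\gamma$ through a vertex $y\geq\gamma$, for every $\gamma$. Hence $V_i$ is $\kappa$-unseparable.

For (3), let $x$ be above all the ordinals $\gamma(\xi,i)$ and all the bounded sets from Lemma \ref{blocks}(a). For each $\xi<\nu$, choose $i_\xi\in J_\xi$ with $x\in H^\xi_{i_\xi}$. Then $x$ has an $i_\xi$-neighbour in $Y_\xi$. If $(\xi,i_\xi)$ is not selected then $x$ has no $i_\xi$-neighbour in $Y_{\xi+1}$, and so $i_\zeta\neq i_\xi$ for all $\zeta>\xi$. Since $\nu$ is regular and uncountable, some $i$ equals $i_\xi$ for unboundedly many $\xi$. All these pairs $(\xi,i)$ are selected, so $i\in I$ and $x\in H_i$. Thus $X$ is bounded.

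By the definition of $V_i$, there is now $\gamma<\kappa$ with $X\subseteq\gamma$ and $N(x,i)\cap T_i(H_i,\gamma)=\emptyset$ for all $x\in X$ and $i\in I$. The set $Y=\bigcap_{i\in I}T_i(H_i,\gamma)$ is forced into $\dot U^*$ by $p_\nu$, so it is unbounded and satisfies (3).
\end{proof}

\subsection{Building the paths}

\begin{proof}[Proof of Theorem \ref{regular}]
Take the objects given by Lemma \ref{select}. We first cover $X$. Write $X$ as an increasing union of sets $X_\xi$ ($\xi<\nu$) of size $<\lambda$. As $\lambda$ is a strong limit, there are at most $\lambda$ functions from these sets to $\omega$. So there is $y\in Y$ such that for each $\xi$, the restriction of $c(\cdot,y)$ to $X_\xi$ is shared by $\kappa$ elements of $Y$. By Observation \ref{trace}, $X$ is covered by disjoint paths of different colours outside $I$. Their union $E$ has size at most $\lambda$. It remains to partition $\kappa\setm E$ into one path of each colour $i\in I$.

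Since $2^\lambda=\kappa$, for a large regular $\Theta$ there is $M\prec H(\Theta)$ of size $\kappa$ which includes $\kappa$, is closed under $\lambda$-sequences and contains all the objects above. By a recursion of length $\kappa$, choose disjoint sets $W$ and $Z_i$ ($i\in I$) in $\kappa\setm E$ with the following property: if $\mc F\in M$ is a family of $\kappa$ disjoint non-empty finite subsets of $\kappa$, then each of these sets includes $\kappa$ members of $\mc F$. This has two consequences.
\begin{enumerate}[(i)]
\item Every unbounded subset of $\kappa$ in $M$ meets $W$ and each $Z_i$ in $\kappa$ points.
\item Any two points of $V_i$ are joined in colour $i$ either by an edge or by $\kappa$ finite paths with disjoint sets of inner vertices, all in $W$.
\end{enumerate}
From now on, frames are taken with $\theta=\lambda$ and with supporters from $W$.

\begin{lclaim}
For each $i\in I$, the set $Z=Z_i\cap V_i$ can be ordered as a frame $F_i$ of type $\kappa$ in colour $i$.
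\end{lclaim}

\begin{proof}
We apply Lemma \ref{club} with $A=Z$, $D_\delta=Z\cap\delta$ and $\Gamma$ complete. Let $\sigma<\lambda$ be regular, and take $\xi$ as in Lemma \ref{select}(2) with $\sigma_\xi\geq\sigma$. The poset
$$\QQ'=\{r\in\QQ_\xi\cap M:r\leq q_\xi\}$$
is $\sigma^+$-closed. Let $G\subseteq\QQ'$ be generic, and in $V[G]$ let
$$A_G=\{x\in Z:r\Vdash_{\QQ_\xi}N(x,i)\in\dot U_\xi\text{ for some }r\in G\}.$$
For every $r\in\QQ'$, the set $B(r,i)\cap Z$ is unbounded by (i), and membership in $B(r,i)$ is witnessed in $\QQ'$ by elementarity. So $A_G$ is unbounded in $\kappa$. Note that $\kappa$ has cofinality $>\sigma$ in $V[G]$.

Let $a\subseteq A_G$ have size at most $\sigma$. Then $a\in V$ and hence $a\in M$. The conditions which decide, in $\QQ_\xi$, all statements $N(x,i)\in\dot U_\xi$ for $x\in a$ are dense in $\QQ'$, again by elementarity. Such a condition in $G$ decides them all positively. Therefore $\bigcap_{x\in a}N(x,i)$ is unbounded, and by (i),
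$$a\text{ has $\kappa$ common $i$-neighbours in }W.$$

In particular, for every $\gamma<\kappa$ the set $Z\setm\gamma$ has, in $V$, a subset of size $\sigma$ with $\kappa$ common $i$-neighbours in $W$. Any well ordering of such a set is a frame. As $\sigma$ was arbitrary, Observation \ref{insert}(3) shows that $Z\setm\gamma$ contains closed frames of all infinite sizes up to $\lambda$. They are bounded in $\kappa$, so condition (3) of Lemma \ref{club} holds for any club.

Let $S_\sigma$ be the set of $\delta<\kappa$ of cofinality $\sigma$ at which condition (2) of Lemma \ref{club} fails. Suppose that $S_\sigma$ is stationary. It stays stationary in $V[G]$, either by Theorem \ref{preserve} or because $\QQ'$ is trivial. So it contains a limit point $\delta$ of $A_G$. Let $a$ consist of a cofinal subset of $A_G\cap\delta$ of size $\sigma$ and one point of $A_G\setm\delta$. The common $i$-neighbours of $a$ show that $\delta\notin S_\sigma$, a contradiction. Hence some club $C$ avoids every $S_\sigma$, and Lemma \ref{club} applies.
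\end{proof}

Let $R=\kappa\setm(E\cup\bigcup_{i\in I}F_i)$, and note that $W\subseteq R$. Each $v\in R$ lies in some $V_i$. Assign to $v$ a gap of the corresponding $F_i$, using different gaps for different vertices.

List all gaps and limit terms of the frames $F_i$ in type $\kappa$, and treat them in turn. Each step uses finitely many new vertices of $R$. For a limit term, put an unused supporter from $W$ immediately before it. For a gap $(x,x')$ of $F_i$, there are two cases. If the gap is assigned to a vertex $v$ which is still unused, fill it with a finite path of colour $i$ from $x$ through $v$ to $x'$. Otherwise fill it with a finite path of colour $i$ from $x$ to $x'$. By (ii), in both cases all further vertices can be taken to be unused elements of $W$.

In the end each $F_i$ has become a path of colour $i$, and these paths are disjoint. Every $v\in R$ is used at the latest when its gap is treated. So the paths partition $\kappa\setm E$.
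\end{proof}

R. Solovay \cite{So} proved that $2^\lambda=\lambda^+$ for every singular strong limit $\lambda$ above a strongly compact cardinal. Using trivial posets, we therefore get:

\begin{cor}
If $\lambda$ is a singular limit of strongly compact cardinals with $\cf(\lambda)>\omega$ then every colouring of $K_{\lambda^+}$ admits a partition into monochromatic paths of different colours.
\end{cor}

By Theorem \ref{neg}(2), the assumption $\cf(\lambda)>\omega$ cannot be dropped.

\section{The least element of $\PP$}\label{minsec}

We now bring the assumptions of Theorem \ref{regular} down to $\aleph_{\omega_1}$. The model is a longer version of M. Magidor's model for stationary reflection at $\aleph_{\omega+1}$ \cite{Ma}, and the verification adapts the known arguments for that model. See \cite{C} for the standard facts on iterations and on lifting embeddings.

\begin{lemma}\label{model}
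If there are $\omega_1$ supercompact cardinals then the assumptions of Theorem \ref{regular} hold for $\lambda=\aleph_{\omega_1}$ in some forcing extension.
\end{lemma}

\begin{proof}
Define a continuous sequence $(\kappa_\alpha)_{\alpha\leq\omega_1}$ with $\kappa_0=\omega_1$. If $\alpha$ is zero or a successor, which we call \emph{non-limit}, let $\kappa_{\alpha+1}$ be the least supercompact above $\kappa_\alpha$. For limit $\alpha$ let $\kappa_{\alpha+1}=\kappa_\alpha^+$. Put $\lambda=\kappa_{\omega_1}$ and $\kappa=\lambda^+$. Let $\mathbb P=\mathbb P_{\omega_1}$ be the full support iteration which forces with $\Col(\kappa_\alpha,{<}\kappa_{\alpha+1})$ at each non-limit stage $\alpha$, and trivially at limit stages. Let $G$ be generic.

For non-limit $\beta$, we have $\mathbb P=\mathbb P_{\beta+1}*\dot{\mathbb R}$. The first factor is $\kappa_{\beta+1}$-c.c.\ of size $\kappa_{\beta+1}$, and the second is $\kappa_{\beta+1}$-directed closed. So for such $\beta$,
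\begin{equation}\label{cover}
\begin{gathered}
\text{every set of ordinals of size $<\kappa_{\beta+1}$ in $V[G]$}\\
\text{is covered by a set of size $<\kappa_{\beta+1}$ in $V$.}
\end{gathered}\tag{$**$}
\end{equation}
In particular these $\kappa_{\beta+1}$ stay regular. So does $\kappa_\alpha^+$ for limit $\alpha\leq\omega_1$, since otherwise its cofinality would drop below $\kappa_\alpha$, contrary to \eqref{cover}. Also, $\mathbb P$ is $\omega_1$-closed. Hence in $V[G]$ we have $\kappa_\alpha=\aleph_{1+\alpha}$, the cardinal $\lambda=\aleph_{\omega_1}$ is a strong limit, and $\kappa=\lambda^+$. All new $\omega_1$-sequences of ordinals are added by $\mathbb P_1$. So in $V[G]$,
$$2^\lambda=\lambda^{\omega_1}\leq|(\lambda^{\kappa_1})^V|=\kappa$$
by Solovay's theorem in $V$.

\begin{lclaim}
In $V[G]$, $\kappa$ carries a generic $\sigma$-measure for every infinite $\sigma<\lambda$.
\end{lclaim}

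\begin{proof}
Take a non-limit $\beta$ with $\kappa_\beta>\sigma$. Write $\tau=\kappa_\beta$ and $\rho=\kappa_{\beta+1}$, and factor $G=G_{\beta+1}*G'$ as above. In $V$, let $j:V\to M$ witness that $\rho$ is $\chi$-supercompact, for a large enough $\chi>|\mathbb P|+\kappa$. Then $j(\mathbb P_{\beta+1})=\mathbb P_{\beta+1}*\dot{\mathbb C}$, where $\mathbb C=\Col(\tau,[\rho,j(\rho)))$.

By the absorption theorem for the L\'evy collapse \cite[Section 14]{C}, in $M[G_{\beta+1}]$ the product of $\mathbb C$ with any separative $\tau$-closed poset of size $<j(\rho)$ is equivalent to $\mathbb C$. This applies to $\mathbb R$. So forcing with $\mathbb C$ over $V[G]$ adds a $j(\mathbb P_{\beta+1})$-generic $H$ extending $G_{\beta+1}$ with $G'\in M[H]$, and $j$ lifts to $j:V[G_{\beta+1}]\to M[H]$.

In $M[H]$, the set $j[G']$ is directed and has size $<j(\rho)$, so it has a lower bound in $j(\mathbb R)$. Forcing with $j(\mathbb R)$ below this bound lifts $j$ to $V[G]$. As $M[H]$ is closed under ${<}\tau$-sequences in $V[H]$, the two steps together form a $\tau$-closed poset in $V[G]$. Let $\dot U$ name
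$$\{Z\subseteq\kappa:Z\in V[G]\text{ and }\sup j[\kappa]\in j(Z)\}.$$
Since $\sup j[\kappa]<j(\kappa)$ and the critical point of $j$ is $\rho>\sigma$, this gives a generic $\sigma$-measure.
\end{proof}

\begin{lclaim}
$\AP_\lambda$ holds in $V[G]$.
\end{lclaim}

\begin{proof}
In $V$, write each $\gamma<\kappa$ as an increasing union of sets $F_\xi(\gamma)$ ($\xi<\omega_1$) of size $<\lambda$. In $V[G]$, let $\mc A_\gamma$ consist of all subsets of the sets $\bigcup_{n<\omega}F_\xi(\gamma_n)$, where $\xi<\omega_1$ and all $\gamma_n\leq\gamma$. As $\lambda$ is a strong limit of cofinality $\omega_1$, we have $|\mc A_\gamma|\leq\lambda$. Every countable subset of $\gamma$ is in $\mc A_\gamma$, which takes care of all $\delta$ of cofinality at most $\omega_1$.

Any other limit $\delta<\kappa$ has cofinality $\kappa_{\beta+1}$ in $V[G]$ for some $\beta<\omega_1$. If $\beta$ is non-limit, let $\rho_n=\kappa_{\beta+1}$ for all $n<\omega$. Otherwise let the $\rho_n$ be supercompact members of our sequence which increase to $\kappa_\beta$.

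Work in $V$. As $\cf(\delta)\geq\rho_n$, there is a $\rho_n$-complete ultrafilter $U_n$ on $\delta$ which contains all end segments. For each $\alpha<\delta$ there is $\xi<\omega_1$ such that
$$\{\gamma<\delta:\alpha\in F_\xi(\gamma)\}\in U_n\text{ for all }n<\omega.$$
The same $\xi$ works for all $\alpha$ in some cofinal set $B\subseteq\delta$. So each subset of $B$ of size $<\rho_n$ is included in $F_\xi(\gamma)$ for some $\gamma<\delta$.

In $V[G]$, take a cofinal subset of $B$ of type $\kappa_{\beta+1}$, and let $a$ be a proper initial segment of it. Then $|a|\leq\kappa_\beta$, so $a=\bigcup_{n<\omega}a_n$ with $|a_n|<\rho_n$. By \eqref{cover}, there are $\gamma_n<\delta$ with $a_n\subseteq F_\xi(\gamma_n)$. Thus $a\in\mc A_\gamma$ for $\gamma=\sup_n\gamma_n<\delta$.
\end{proof}

The two claims finish the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $\aleph_{\omega_2}$ is tame, Theorem \ref{singular} gives the partition and shows $\aleph_{\omega_2}\in\PP$. An infinite cardinal $\kappa\leq\aleph_{\omega_1}$ either has cofinality at most $\omega_1$, or is the successor of a cardinal which is regular or of cofinality $\omega$. In each case $\kappa\notin\PP$ by Theorem \ref{neg}.
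\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) In $L$ every cardinal is tame, so Theorem \ref{singular} covers all singular cardinals. The uncountable regular cardinals are covered by Theorem \ref{neg}(4) and Corollary \ref{wc}. Finally, $\omega\notin\PP$, and $K_\omega$ splits into single vertices.

(2) By Lemma \ref{model} and Theorem \ref{regular}, the partitions exist in some forcing extension. There $\aleph_{\omega_1+1}\in\PP$, and it is the least element by Theorem \ref{A}.
\end{proof}

\section{Open problems}

Our classification of singular cardinals is proved in ZFC only below the first fixed point of the aleph function. Tameness enters through Lemma \ref{descent} and Observation \ref{cov}.

\begin{prob}
Does ZFC prove that every singular cardinal of cofinality at least $\omega_2$ belongs to $\PP$?
\end{prob}

By Theorems \ref{A} and \ref{neg}, $\min\PP=\mathfrak c^+$ is possible only if $\mathfrak c$ is a singular cardinal of cofinality $\omega_1$. Our model does not address this case, since there $\aleph_{\omega_1}$ is a strong limit.

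\begin{prob}
Is it consistent that $\mathfrak c=\aleph_{\omega_1}$ and $\mathfrak c^+\in\PP$?
\end{prob}

\end{document}
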